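\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cE}{\mathcal E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Optimal Joint Decoding for Quantum Multiple Access Channels with Memory\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of optimal decoding when a multiple access channel has mixed quantum outputs and a finite-dimensional quantum memory. Our main result concerns any two matrix product states, or tree tensor network states, on $N$ sites with bond and local dimensions at most $M$, where each site is shared between a receiver and its environment. We prove that the receiver's optimal transformation of one state into the other, the \emph{Uhlmann transformation}, can be carried out to within $\delta$ in time $(N^{\log M}/\delta)^{O(1)}$. Hence the Helstrom measurement between the marginals of such states, and the estimation of their trace distance and fidelity, take quantum polynomial time for fixed $M$. This gives quantum counterparts of the BCJR and Viterbi algorithms. Trellis codes are decoded with the optimal bit error probability and at most twice the optimal block error probability, and quantum convolutional codes with at most four times the optimal infidelity, each up to an additive $\delta$. For polar codes, every decision of the joint successive cancellation decoder is made optimally up to $\delta$, in any decoding order. As an application, the uniform rate region of a forgetful channel is achieved with a polynomially small gap.
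\end{abstract}

\section{Introduction}

\IEEEPARstart{P}{olar} codes \cite{Arikan} owe their low decoding complexity to the fact that each likelihood needed by the decoder is a sum of products arranged on a tree. The same fact underlies the Viterbi and BCJR algorithms \cite{Viterbi,BCJR}, and it survives when the channel has several users or a finite memory \cite{WHY,ST}. For the $m$-user multiple access channel (MAC), Mahdavifar, El-Khamy, Lee and Kang \cite{MELK}, building on Ar{\i}kan's monotone chain rules \cite{Arikan3}, showed that a joint successive cancellation decoder reaches every point of the uniform rate region if its decoding order is chosen suitably. In all these settings the decoder makes \emph{optimal} decisions at low cost.

When the channel output is quantum, as in optical communication, the coding theorems persist \cite{WG,HMW,NR}, but the algorithms do not. The optimal decision is the Helstrom measurement, the sign of the difference of two operators of exponential dimension. These operators are still sums of products on a tree, but they do not commute, and their relevant eigenvalues are exponentially small. The question of implementing this measurement was raised in \cite{WG,WLH}. Renes \cite{Renes} introduced belief propagation with quantum messages, and Piveteau and Renes \cite{PR} developed it into an optimal and efficient decoder for trellis codes on memoryless \emph{pure-state} channels. Its extensions to mixed states \cite{BMP,MBP} are not optimal in general.

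In this paper we show that a tree structure alone suffices for optimal decoding in quantum polynomial time. No purity, symmetry or mixing is assumed, the memory may be quantum, and the code may have any rate. We obtain this from a statement about states. Uhlmann's theorem \cite{Uhlmann} determines how well one party can turn a bipartite pure state into another. Theorem~\ref{main} shows that this optimum can be attained efficiently for tensor networks on trees, even when the two parties are interleaved site by site. For states prepared by general circuits the same task is believed to be intractable \cite{BEM,Watrous}.

The method is a floating-point arithmetic for operators. At each node of the tree we write the operator of interest as a diagonal matrix of exponents times a bounded mantissa. Merging two nodes shrinks the mantissa, and a filter of bounded gain restores it on average. We never measure the exponents. Every step is an exact algebraic identity, so the recursion forms a single linear system, whose condition number turns out to be polynomial.

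Section~\ref{sec:prelim} fixes the model and the algorithmic tools. Section~\ref{sec:comm} explains the method for commuting outputs. Section~\ref{sec:frames} builds the floating-point representation, and Section~\ref{sec:uhlmann} derives the main theorem. Section~\ref{sec:mac} applies it to multiple access channels and compares it with earlier work. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary. We write $\|Z\|$ for the operator norm, $\|Z\|_p$ for the Schatten (quasi-)norm, and $\re Z=(Z+Z^\dagger)/2$. H\"older's inequality holds for all positive Schatten exponents, and $\|\cdot\|_p^p$ is subadditive for $p\le1$ \cite{McCarthy}.

\subsection{Multiple access channels with memory}

One use of an $m$-user MAC $W$ is an isometry from $m$ input qubits and a memory of dimension $\chi$ to an output of dimension $d$, an environment, and the memory \cite{KW}. The environment can be taken to have dimension $(2^m\chi d)^{O(1)}$. A classical input $x\in\{0,1\}^m$ is sent as a basis state, and $W_x$ is the resulting isometry on the memory. The initial memory state is known, and its purification and the final memory are counted as environment. The isometry may vary with time, except in Theorem~\ref{region}. Classical finite-state MACs and memoryless classical-quantum MACs are special cases.

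\subsection{Tree states}

Fix a rooted binary tree with $N\ge2$ leaves and depth $O(\log N)$. Each leaf $v$ carries a receiver system $\cY_v$ and an environment system $\cE_v$, both of dimension at most $M$, where $M\ge2$. Suppose each node $v$ has at most $M$ vectors $\psi_{v,a}$ on the leaves below it, and that a node with children $l,r$ satisfies
\begin{equation}\label{tree}
\psi_{v,c}=\sum_{a,b}T^v_{ab,c}\,\psi_{l,a}\otimes\psi_{r,b}.
\end{equation}
We call $a,b,c$ \emph{labels}, and a vector at the root a \emph{tree state of dimension $M$}. A matrix product state is a tree state whose nodes are intervals and whose labels are the two bond indices at the ends of an interval.

The leaf vectors and the matrices $T^v$ are the input to our algorithms. Their entries have rational real and imaginary parts, and we suppress a polynomial dependence on the bit length. The Gram matrices at all nodes can be computed exactly from \eqref{tree} in polynomial time. After Gram--Schmidt orthogonalization we may thus assume that the vectors at each node are orthonormal. Each $T^v$ is then an isometry, computable to any precision.

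Using a product basis, we identify a vector $\psi$ with an operator $A_\psi:\cE\to\cY$, so that $A_\psi A_\psi^\dagger$ is the receiver's marginal. For unit vectors $\psi,\varphi$, define
\begin{equation}\label{fid}
F(\psi,\varphi)=\|A_\varphi A_\psi^\dagger\|_1=\max_{\|V\|\le1}\re\bra\varphi V\ket\psi ,
\end{equation}
where $V$ acts on $\cY$ only. By Uhlmann's theorem, $F$ is the (root) fidelity of the two environment marginals.

\subsection{Operator formulas}

All operators are embedded in one space of polynomially many qubits, with unused registers in the state $\ket0$. A tensor product is then a product of operators on disjoint registers.

An operator $Z$ has \emph{cost} $\kappa$ if, for every $\epsilon>0$, a classical algorithm outputs in time $(\kappa/\epsilon)^{O(1)}$ a quantum circuit whose block on the ancilla state $\ket0$ is within $\epsilon$ of $Z/\kappa$. An explicit matrix of polynomial norm on logarithmically many qubits has polynomial cost. So does a diagonal matrix of polynomial norm with efficiently computable entries. We use three results of \cite{GSLW}.
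\begin{itemize}
\item[(Q1)] A sum of $r$ operators of cost $\kappa$ has cost $(r\kappa)^{O(1)}$.
\item[(Q2)] If $Z$ has cost $\kappa$ and $\|Z^{-1}\|\le\kappa$, then $Z^{-1}$ has cost $\kappa^{O(1)}$.
\item[(Q3)] If $Z$ has cost $\kappa$ and $\|Z\|\le1$, one can construct in time $(\kappa/\delta)^{O(1)}$ a circuit whose block is within $\delta$ of $Z$ itself.
\end{itemize}

Applying these at every level of the tree would take more than polynomial time. The next lemma applies them only once. A \emph{formula} is a tree of gates, each of which is an input, a sum, a product of two factors, or an inverse. Adjoints are allowed, since they can be pushed to the inputs.

\begin{lemma}\label{formula}
Let a formula have depth $h$ and inputs of cost $\kappa$. Let $b\ge2$ bound the number of terms in each sum and the norm of the value of each gate. Then the output has cost $(\kappa b^h)^{O(1)}$.
\end{lemma}
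\begin{proof}
Give each gate $g$, with value $Z_g$ and children $g_1,g_2,\dots$, two unknown vectors $x_g,y_g$. Impose $x_{\rm root}=\xi$ and the following equations.
\begin{itemize}
\item Input: $y_g=Z_gx_g$.
\item Sum: $x_{g_i}=x_g$ for all $i$, and $y_g=\sum_iy_{g_i}$.
\item Product $Z_{g_1}Z_{g_2}$: $x_{g_2}=x_g$, $x_{g_1}=y_{g_2}$, $y_g=y_{g_1}$.
\item Inverse: $y_{g_1}=x_g$ and $y_g=x_{g_1}$.
\end{itemize}
This is a square system. By (Q1) its matrix has cost $(\kappa b^h)^{O(1)}$.

Add an arbitrary vector of norm at most $1$ to each equation. Induction from the inputs gives $y_g=Z_gx_g+r_g$ with $\|r_g\|\le b^{O(h)}$, because each gate enlarges the bound on the residual by a factor $b^{O(1)}$. At an inverse gate we use $x_{g_1}=Z_g(x_g+e-r_{g_1})$, where $e$ is the added vector. For $\xi=0$, induction from the root then bounds every unknown by $b^{O(h)}$. So the matrix is invertible, with inverse of norm $b^{O(h)}$. Without the added vectors, $y_{\rm root}=Z_{\rm root}\xi$. Thus $Z_{\rm root}$ is a block of the inverse, and (Q2) applies.
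\end{proof}

\noindent{\bf Remark.} Turning a formula into a linear system is a classical device \cite{Valiant}. Here it avoids a loss at each level of a recursion, as transducers do in \cite{BJY}.

\section{The proposed method for commuting outputs}\label{sec:comm}

Suppose for the moment that there are no labels and that all operators are diagonal. A node is then a list of amplitudes $A(y)$ with $\sum_y|A(y)|^2=1$. Typical amplitudes are exponentially small, whereas a circuit of polynomial size resolves only inverse polynomial ones. We therefore write $A(y)=2^{q(y)}B(y)$ and try to keep the mantissa $B(y)$ of order one.

Merging two nodes adds exponents and multiplies mantissas. To keep the cost per level bounded, we may then shift the mantissa by at most a fixed number $J$ of binary places. This cannot normalize every $y$, but it is enough on average. Consider the potential
$$
\Phi=\sum_y4^{q(y)}|B(y)|^{2/3}=\sum_y|A(y)|^2\,|B(y)|^{-4/3}.
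$$
Merging squares $\Phi$. After the shift, the normalized entries contribute a bounded amount $c$, and the contribution of the others is divided by $2^{4J/3}$. The recursion $\Phi\mapsto c+2^{-4J/3}\Phi^2$ has a bounded orbit when $2^{4J/3}\ge4c$. (It resembles the recursion of Derrida and Retaux \cite{DR}.)

Without commutativity, one vector can appear with many exponents. Amplifying each appearance separately may then destroy the bound on $\|B\|$. We prevent this by maintaining that overlaps between distant exponents decay, as in the matrix algebras of \cite{Jaffard}, and by attenuating the components that violate the decay.

\section{Floating-point frames for tree states}\label{sec:frames}

Fix a node, and let $A_a:\cE\to\cY$ be the operators of its orthonormal vectors. A \emph{frame} is an isometry $\Theta:\cY\to\cK=\bigoplus_{q\in\mathbb Z}\cK_q$. We call $q$ the \emph{level}, and write $P_q$ for the projector onto $\cK_q$ and $D=\sum_q2^qP_q$. The \emph{mantissas} $B_a$ are defined by
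\begin{equation}\label{mant}
\Theta A_a=DB_a .
\end{equation}
Let $B=[B_1\ B_2\ \cdots]$ be their block row. With $p=2/3$, the \emph{potential} is
$$
\Phi=\sum_q4^q\|P_qB\|_p^p .
$$
Orthonormality gives
\begin{equation}\label{mass}
\sum_q4^q\|P_qB\|_2^2=\sum_a\|A_a\|_2^2\le M.
\end{equation}
The overlaps between levels are described by
\begin{align*}
\Gamma^{aa'}_\nu&=\sum_qP_{q+\nu}B_aB_{a'}^\dagger P_q,\qquad \nu\in\mathbb Z,\\
\Xi^{aa'}&=\sum_{\nu\ge0}w_\nu\ket\nu\otimes\Gamma^{aa'}_\nu,\qquad w_\nu=(1+|\nu|)^2 .
\end{align*}
Note that $\Gamma^{aa'}_{-\nu}=(\Gamma^{a'a}_\nu)^\dagger$. The frame is \emph{regular} if $\|\Xi^{aa'}\|\le1$ for all $a,a'$. Since $\sum_{\nu\in\mathbb Z}1/w_\nu<3$, a regular frame satisfies
\begin{equation}\label{decay}
\|\Gamma_\nu^{aa'}\|\le1/w_\nu\quad(\nu\in\mathbb Z),\qquad\|B_a\|^2\le3 .
\end{equation}

The \emph{data} of a frame are $\Theta$, the $B_a$ and the $\Xi^{aa'}$. A formula is \emph{short} if it has depth $O(1)$, its sums have $M^{O(1)}$ terms, and all its values have norm $M^{O(1)}$. Besides the data named, it may use explicit matrices on $O(\log NM)$ qubits. All levels will be $O(N\log M)$ in absolute value, so the register holding $\nu$ is of this size.

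\begin{lemma}\label{merge}
Let the children of a node have regular frames, with potentials $\Phi$ and $\Phi'$. Their tensor product, with levels added, is a frame for the node that satisfies
$$
\|\bar\Xi^{cc'}\|\le24M^2,\qquad\bar\Phi\le\Phi\Phi' .
$$
Its data are short formulas in the data of the children.
\end{lemma}
\begin{proof}
Primes on operators refer to the right child. By \eqref{tree}, $\bar B=(B\otimes B')(T\otimes1)$ with $T$ an isometry. The bound on $\bar\Phi$ follows because $\|\cdot\|_p^p$ is subadditive and is multiplicative on tensor products.

Since $\sum_{a,b}|T_{ab,c}|\le M$, the operator $\bar\Xi^{cc'}$ is a combination, with total coefficient at most $M^2$, of operators of the form
\begin{equation}\label{conv}
\sum_{\mu+\mu'\ge0}w_{\mu+\mu'}\ket{\mu+\mu'}\otimes\Gamma_\mu\otimes\Gamma'_{\mu'},
\end{equation}
where we omit the labels. The terms with $\mu\ge\mu'$ are those with $\mu\ge|\mu'|$. They add up to $\sum_{\mu'}(C_{\mu'}\Xi)\otimes\Gamma'_{\mu'}$, where
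$$
C_{\mu'}=\sum_{\mu\ge|\mu'|}\frac{w_{\mu+\mu'}}{w_\mu}\ket{\mu+\mu'}\bra\mu,\qquad\|C_{\mu'}\|\le4 .
$$
By \eqref{decay} this sum has norm at most $12$. The terms with $\mu<\mu'$ are treated symmetrically, so \eqref{conv} has norm at most $24$.

To write the sum over $\mu'$ as a short formula, introduce a register for $\mu'$ and put
\begin{gather*}
\ket\omega=\sum_{\mu'}w_{\mu'}^{-1/2}\ket{\mu'},\qquad
\hat C=\sum_{\mu'}\ket{\mu'}\bra{\mu'}\otimes C_{\mu'},\\
\hat\Gamma=\sum_{\mu'}\ket{\mu'}\bra{\mu'}\otimes w_{\mu'}\Gamma'_{\mu'} .
\end{gather*}
These have norms at most $\sqrt3$, $4$ and $1$, and the sum equals $\bra\omega\hat C\,\Xi\,\hat\Gamma\ket\omega$. The part of $\hat\Gamma$ with $\mu'\ge0$ is $1\otimes\Xi'$ followed by the partial isometry $\sum_{\mu'\ge0}\ket{\mu'}\bra{\mu',\mu'}$. The part with $\mu'<0$ is the adjoint of such an expression, with the labels exchanged and the sign of $\mu'$ reversed. The formulas for $\bar\Theta$ and $\bar B_c$ are immediate.
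\end{proof}

From now on $J=\lceil c_0\log M\rceil$, where $c_0$ is a sufficiently large absolute constant. Every inequality justified below ``by the choice of $J$'' has the form $(MJ)^{O(1)}2^{-\Omega(J)}\le1$.

\begin{lemma}\label{renorm}
Let a node have a frame with $\|\bar\Xi^{aa'}\|\le24M^2$ for all $a,a'$. Then it has a regular frame with
$$
\Phi\le6JM2^{2J/3}+2^{-4J/3}\bar\Phi ,
$$
whose levels differ from the old ones by amounts in $[-J,2J]$. The new data are short formulas in the old.
\end{lemma}
\begin{proof}
\emph{The filters.} Define the positive operator
$$
\Omega=\sum_a\bar\Gamma_0^{aa}+4^J\sum_{a,a'}\sum_{\nu>2J}w_\nu^2\,(\bar\Gamma_\nu^{aa'})^\dagger\bar\Gamma_\nu^{aa'} .
$$
It commutes with every old level projector $P_q$, and $\|\Omega\|\le4^JM^{O(1)}$. For $-2J\le j\le J$, put
$$
t_j=2^J4^j\Omega,\qquad g_j=\prod_{-2J\le k<j}(1+\ii t_k)^{-1}.
$$
Let $f_j=g_j-g_{j+1}$ for $j<J$, and $f_J=g_J$. All these are functions of $\Omega$. For $j<J$,
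$$
|f_j|^2=|g_j|^2\frac{t_j^2}{1+t_j^2}=|g_j|^2-|g_{j+1}|^2 .
$$
Hence $\sum_j|f_j|^2=1$, and
\begin{equation}\label{filt}
|f_j|\le t_j\ \ (j<J),\qquad 4^jf_j\Omega f_j^\dagger\le2^{1-J}\ \ (\text{all }j).
\end{equation}
The second bound says $t_j|f_j|^2\le2$. For $j>-2J$ it follows from $t_j|f_j|^2\le4t_{j-1}/(1+t_{j-1}^2)$. For $j=-2J$ it follows from $\|t_{-2J}\|\le2$, which holds by the choice of $J$.

\emph{The new frame.} Add a register for $j$, assign the level $q-j$ to $\ket j\otimes\bar\cK_q$, and set
$$
\Theta=\sum_j\ket j\otimes f_j\bar\Theta,\qquad B_a=\sum_j\ket j\otimes2^jf_j\bar B_a .
$$
Then $\Theta$ is an isometry and \eqref{mant} holds. The block $(j',j)$ of $\Xi^{aa'}$ is
\begin{equation}\label{block}
\sum_{\nu\ge0}w_\nu\ket\nu\otimes2^{j+j'}f_{j'}\,\bar\Gamma^{aa'}_{\nu+j'-j}\,f_j^\dagger .
\end{equation}

\emph{Regularity.} Write $\mu=\nu+j'-j$, and note $|\mu-\nu|\le3J$. Since $\bar\Gamma_0^{aa}\le\Omega$, \eqref{filt} gives $\|2^jf_jP_q\bar B_a\|^2\le2^{1-J}$ for all $j,q,a$. The terms of \eqref{block} with $\mu\le2J$ have $\nu\le5J$, so together they have norm at most $(5J+1)w_{5J}2^{1-J}$.

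For the terms with $\mu>2J$, use $w_\nu\le w_{3J}w_\mu$ and $\|2^{j'}f_{j'}\|\le2^J$. The squared norm of their sum is at most
$$
w_{3J}^2\,4^j\Big\|f_j\Big(4^J\sum_{\mu>2J}w_\mu^2(\bar\Gamma^{aa'}_\mu)^\dagger\bar\Gamma^{aa'}_\mu\Big)f_j^\dagger\Big\|\le w_{3J}^2\,2^{1-J},
$$
again by \eqref{filt}. There are $(3J+1)^2$ blocks, so $\|\Xi^{aa'}\|\le1$ by the choice of $J$.

\emph{The potential.} We have $\|P_q\bar B_{a'}\|^2\le\|\bar\Gamma_0^{a'a'}\|\le24M^2$. Therefore
$$
\|P_{q+\nu}\bar B_a\bar B_{a'}^\dagger P_q\|_2^2\le24M^2\|P_{q+\nu}\bar B_a\|_2^2 .
$$
With \eqref{mass} and the choice of $J$, this gives
\begin{equation}\label{trace}
\sum_q4^q\tr P_q\Omega\le M+24M^4\,4^J\!\sum_{\nu>2J}\frac{w_\nu^2}{4^\nu}\le2M .
\end{equation}
By subadditivity,
$$
\Phi\le\sum_j2^{-4j/3}\sum_q4^q\|f_jP_q\bar B\|_p^p .
$$
The term $j=J$ is at most $2^{-4J/3}\bar\Phi$. For $j<J$, H\"older's inequality and \eqref{filt} give
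$$
\|f_jP_q\bar B\|_p\le\|f_jP_q\|_1\|P_q\bar B\|_2\le2^J4^j(\tr P_q\Omega)\|P_q\bar B\|_2 .
$$
Raise this to the power $2/3$ and apply H\"older's inequality to the sum over $q$, using \eqref{mass} and \eqref{trace}. The powers of $2^j$ cancel. Each of the $3J$ values $j<J$ contributes at most $2^{2J/3}(2M)^{2/3}M^{1/3}\le2M2^{2J/3}$, as required.

\emph{The formulas.} The operator $\Omega$ is a sum of the operators $\bra0\bar\Xi^{aa}$ and $4^J(\bar\Xi^{aa'})^\dagger\Pi\,\bar\Xi^{aa'}$, where $\Pi$ projects onto $\nu>2J$. For $j>-2J$, partial fractions give
$$
g_j=\sum_{k<j}c_{jk}(1+\ii t_k)^{-1},\quad c_{jk}=\prod_{k'<j,\,k'\ne k}(1-4^{k'-k})^{-1},
$$
with $|c_{jk}|<2$. So each $f_j$ has a short formula. In \eqref{block}, the terms with $\mu\ge0$ come from applying a weighted shift of norm at most $w_{3J}$ to $\bar\Xi^{aa'}$. There are at most $3J$ terms with $\mu<0$, and for them $\bar\Gamma^{aa'}_\mu=(\bra{-\mu}\bar\Xi^{a'a})^\dagger/w_\mu$. Since $2^J=M^{O(1)}$, all these formulas are short.
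\end{proof}

\begin{corollary}\label{root}
The root has a regular frame with levels in $[-JN,2JN]$ and potential at most $\Phi_*=12JM2^{2J/3}$. Its data have cost $N^{O(\log M)}$, and its levels are efficiently computable from the registers.
\end{corollary}
\begin{proof}
At a leaf take $\Theta=1$ with the single level $0$. This frame is regular because $\|A_a\|\le1$. Its potential is at most $M$, since $B$ has at most $M$ nonzero singular values and $\|B\|_2^2\le M$.

At each internal node apply Lemma~\ref{merge} and then Lemma~\ref{renorm}. By induction and the choice of $J$, the potential is at most $\Phi_*/2+2^{-4J/3}\Phi_*^2\le\Phi_*$. The level is minus the sum of all the registers $j$. Substituting the short formulas into each other gives a formula to which Lemma~\ref{formula} applies with $h=O(\log N)$ and $b=M^{O(1)}$.
\end{proof}

\section{Achieving the optimal fidelity}\label{sec:uhlmann}

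Let $\psi,\varphi$ be unit tree states on the same tree. Taking the union of their labels at each node at most doubles $M$, and we absorb this factor into $M$. After orthogonalization the root has at most two labels, and $\psi,\varphi$ are unit combinations of its vectors. Let $B_\psi,B_\varphi$ be the same combinations of the mantissas in Corollary~\ref{root}. By \eqref{decay} their norms are at most $\sqrt6$.

On $\mathbb C^2\otimes\cK$ define
$$
C=\begin{pmatrix}0&B_\psi B_\varphi^\dagger\\B_\varphi B_\psi^\dagger&0\end{pmatrix},\qquad O=DCD .
$$
The lower left block of $O$ is $\Theta A_\varphi A_\psi^\dagger\Theta^\dagger$. Hence $\|O\|\le1$ and $\|O\|_1=2F(\psi,\varphi)$. We would like to implement the sign of $O$, whose eigenvalues lie on many exponentially separated scales. We smooth the sign by an amount proportional to the scale. For $0<\eta<1$ and Hermitian $C$, let
$$
S(C)=\frac2\pi\int_0^\infty\re\big(DCD-\ii(\lambda+\eta D^2)\big)^{-1}d\lambda .
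$$
This is essentially the imaginary part of the logarithm of a dissipative operator \cite{GMN}. With the diagonal operators
$$
H_\lambda=\Big(\frac{\lambda}{\lambda+\eta D^2}\Big)^{1/2},\qquad G_\lambda=\Big(\frac{D^2}{\lambda+\eta D^2}\Big)^{1/2},
$$
it takes the well-conditioned form
\begin{equation}\label{scaled}
S(C)=\frac2\pi\int_0^\infty H_\lambda\re(G_\lambda CG_\lambda-\ii)^{-1}H_\lambda\,\frac{d\lambda}\lambda .
\end{equation}
Put $e_-=\eta4^{-JN}$ and $e_+=\eta4^{2JN}$. Then
\begin{equation}\label{HG}
\|H_\lambda\|^2\le\frac\lambda{\lambda+e_-},\qquad\|G_\lambda\|^2\le\frac1\eta\,\frac{e_+}{\lambda+e_+}.
\end{equation}

\begin{lemma}\label{sign}
For Hermitian $C,C'$ we have $\|S(C)\|\le1$ and $\|S(C)-S(C')\|\le O(JN/\eta)\,\|C-C'\|$.
\end{lemma}
\begin{proof}
For a unit vector $v$, the function
$$
g(z)=\bra v(DCD-\ii\eta D^2-z)^{-1}\ket v
$$
is analytic with positive imaginary part on the upper half-plane, and $-zg(z)\to1$ as $z\to\ii\infty$. By the Herglotz representation, $g(z)=\int(x-z)^{-1}d\mu(x)$ for a probability measure $\mu$. Thus $\bra vS(C)\ket v=\int\operatorname{sgn}(x)\,d\mu(x)$ lies in $[-1,1]$.

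For the second claim, the resolvent identity gives $\|(Z-\ii)^{-1}-(Z'-\ii)^{-1}\|\le\|Z-Z'\|$ for Hermitian $Z,Z'$. Insert this in \eqref{scaled}. By \eqref{HG}, the integral of $\|H_\lambda\|^2\|G_\lambda\|^2/\lambda$ is at most $(1+\ln(e_+/e_-))/\eta$.
\end{proof}

\begin{lemma}\label{near}
Let $0<\gamma<1/2$ and $\eta=\gamma^5$. Then
$$
\tr\big(O\,S(C)\big)\ge\|O\|_1-O\big(\gamma\,\Phi_*(JN+\log(1/\gamma))^{3/2}\big).
$$
\end{lemma}
\begin{proof}
Let $s=\gamma^6$. Let $\Pi_q$ project onto the left singular vectors of $P_qB$ with singular value above $s$. The projector $\Pi=\sum_q\Pi_q$ commutes with $D$, and is used only in the analysis. The bound on the potential gives
$$
\tr(D^2\Pi)\le s^{-2/3}\Phi_*,\qquad\|D(1-\Pi)B\|_2^2\le s^{4/3}\Phi_* .
$$
There are $O(JN)$ levels, so $\|(1-\Pi)B\|=O(s\sqrt{JN})$.

Put $\tilde C=\Pi C\Pi$ and $\tilde O=D\tilde CD$. Using $\|DB_\psi\|_2=\|DB_\varphi\|_2=1$ and Lemma~\ref{sign}, we get
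\begin{align}
\|O-\tilde O\|_1&\le4\gamma^4\Phi_*^{1/2},\label{e1}\\
\|S(C)-S(\tilde C)\|&=O\big(\gamma(JN)^{3/2}\big).\label{e2}
\end{align}

The operator $S(\tilde C)$ commutes with $\Pi$, and $\tilde O$ vanishes off the range of $\Pi$. We may therefore evaluate $\tr(\tilde OS(\tilde C))$ on that range. There let $E=\eta D^2$, so that $\tr E\le2\gamma\Phi_*$, and let
$$
R=(\tilde O-\ii\lambda-\ii E)^{-1},\qquad R_0=(\tilde O-\ii\lambda)^{-1}.
$$
We have $\frac2\pi\int_0^\infty\re\tr(\tilde OR_0)\,d\lambda=\|\tilde O\|_1$ and $R-R_0=\ii R_0ER$. Also $\|\tilde OR_0\|\le\min(1,1/\lambda)$ and $\|R\|\le1/(\lambda+e_-)$. Hence
\begin{align*}
\|\tilde O\|_1-\tr(\tilde OS(\tilde C))&\le\tr E\int_0^\infty\frac{\min(1,1/\lambda)}{\lambda+e_-}\,d\lambda\\
&\le2\gamma\Phi_*\big(1+\ln(1+1/e_-)\big).
\end{align*}
Combine this with \eqref{e1} and \eqref{e2}, using $\|S(C)\|\le1$ and $\|\tilde O\|_1\le2$.
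\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Given unit tree states $\psi,\varphi$ of dimension $M$ on the same tree with $N$ leaves, and $0<\delta<1$, a classical algorithm constructs in time $(N^{\log M}/\delta)^{O(1)}$ a quantum circuit $\cU$, acting only on the receiver's systems and on ancillas, such that
$$
\re\bra{\varphi,0}\,\cU\,\ket{\psi,0}\ge F(\psi,\varphi)-\delta .
$$
\end{theorem}
\begin{proof}
Choose $\gamma=(\delta/MN)^{O(1)}$ so that the error in Lemma~\ref{near} is at most $\delta$. Let $S_{21}$ be the lower left block of $S(C)$, and let $V=\Theta^\dagger S_{21}\Theta$. Then $\|V\|\le1$ by Lemma~\ref{sign}, and
$$
2\re\bra\varphi V\ket\psi=\tr(O\,S(C))\ge2F(\psi,\varphi)-\delta .
$$

It remains to implement $V$. The integrand of \eqref{scaled} has norm at most $6\|H_\lambda\|^2\|G_\lambda\|^2$. By \eqref{HG}, restricting to $\epsilon e_-\le\lambda\le e_+/\epsilon$ changes the integral by $O(\epsilon/\eta)$. In the variable $\ln\lambda$ this interval has length $O(JN+\log(1/\epsilon))$. The integrand has derivative of norm $O(1/\eta)$ in that variable, since the derivatives of $H_\lambda$ and $G_\lambda$ are $(1-H_\lambda^2)H_\lambda/2$ and $-H_\lambda^2G_\lambda/2$. So a Riemann sum with $(MN/\delta\epsilon)^{O(1)}$ terms approximates $S(C)$ to within $\epsilon$.

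The resulting expression for $V$ is a formula of depth $O(1)$. Its inputs are $\Theta$, $B_\psi$, $B_\varphi$, diagonal matrices with efficiently computable entries, and fixed one-qubit matrices. Its values have norm $(MN/\delta\epsilon)^{O(1)}$. Take $\epsilon=\delta/10$. By Corollary~\ref{root} and Lemma~\ref{formula}, some operator within $\epsilon$ of $V$ has cost $(N^{\log M}/\delta)^{O(1)}$. Divide it by $1+\epsilon$ and apply (Q3) with precision $\epsilon$. The block of the resulting circuit is within $3\epsilon<\delta/2$ of $V$.
\end{proof}

\begin{corollary}\label{helstrom}
Let $\sigma_0,\sigma_1$ be the receiver's marginals of two tree states $\psi_0,\psi_1$ of dimension $M$, with $\tr\sigma_0+\tr\sigma_1=1$. In time $(N^{\log M}/\delta)^{O(1)}$ one can perform a measurement that distinguishes them with error probability at most
$$
\tfrac12\big(1-\|\sigma_0-\sigma_1\|_1\big)+\delta ,
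$$
which is the Helstrom optimum plus $\delta$. In the same time a quantum computer can estimate, to within $\delta$, the trace distance and the fidelity of the marginals of two unit tree states.
\end{corollary}
\begin{proof}
Add a qubit to the environment at one leaf, and let
$$
\psi=\ket0\psi_0+\ket1\psi_1,\qquad\varphi=\ket0\psi_0-\ket1\psi_1 .
$$
These have dimension $2M$, and $A_\varphi A_\psi^\dagger=\sigma_0-\sigma_1$. Let $V'$ be the block of the circuit $\cU$ of Theorem~\ref{main}. The Hadamard test on $\cU$ is the measurement $(1\pm\re V')/2$. It succeeds with probability $\frac12(1+\re\tr V'(\sigma_0-\sigma_1))$, which gives the first claim.

A tree state is prepared by applying the isometries $T^v$ from the root down. Hence a Hadamard test estimates $\re\bra{\varphi,0}\cU\ket{\psi,0}$, which lies in $[F-\delta,F]$. The pair above gives the trace distance. Exchanging the roles of $\cY$ and $\cE$ gives the fidelity of the receiver's marginals.
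\end{proof}

\section{Joint decoding over multiple access channels}\label{sec:mac}

In this section $m$, $\chi$ and $d$ are fixed, and \emph{polynomial time} means time $(N/\delta)^{O(1)}$ on a quantum computer, including the construction of the circuits.

\subsection{Trellis codes}

A classical code has \emph{width} $t$ if its codewords correspond bijectively to the paths of a trellis with at most $t$ states at each time. A quantum code has width $t$ if, on encoding half of a maximally entangled state, it yields a matrix product state of bond dimension $t$ with $O(1)$ reference qubits per site. Convolutional codes of fixed memory, classical or quantum, have bounded width.

\begin{theorem}\label{trellis}
Let each user of a MAC with memory employ a code of length $N$ and fixed width. The following can be done in polynomial time, where $\epsilon^*$ is in each case the optimum over all physically allowed decoders.
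\begin{enumerate}
\item For classical codes with uniform messages, any given code bit is decoded with error probability at most $\epsilon^*+\delta$.
\item For the same codes, all messages are decoded jointly with error probability at most $2\epsilon^*+\delta$.
\item For quantum codes, all logical qubits are recovered with entanglement infidelity at most $4\epsilon^*+\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x$ range over the tuples of codewords, and let $\psi_x$ be the purified channel output. The unit vector $\psi\propto\sum_x\ket x\otimes\psi_x$, with $\ket x$ held site by site in the environment, is a matrix product state of bond dimension $t^m\chi$. Projecting one code bit onto $0$ or $1$ gives two such states, and Corollary~\ref{helstrom} proves the first claim.

For the second, give the receiver a blank register at each site, and let $\varphi$ be $\psi$ with $x$ copied into these registers. If $\{\Lambda_x\}$ is an optimal measurement, then $V=\sum_x\ket x\otimes\Lambda_x$ is a contraction with $\bra\varphi V\ket\psi=1-\epsilon^*$. So $F(\psi,\varphi)\ge1-\epsilon^*$. Apply $\cU$ with accuracy $\delta/2$ and measure the new registers. In $\varphi$ the outcome always equals $x$, so the decoder succeeds with probability at least $(F-\delta/2)_+^2\ge1-2\epsilon^*-\delta$.

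For the third we use the decoupling argument of \cite{SW}. Let $\psi$ be the state of the references $R$, the outputs $Y$ and the channel environment $E$, with marginals $\rho$. The purified distance $\sqrt{1-F^2}$ is a metric that does not increase under partial trace. A decoder of infidelity $\epsilon^*$ places $\rho_{RE}$ within $\sqrt{\epsilon^*}$ of $\rho_R\otimes\omega_E$ for some $\omega_E$. Hence $\rho_{RE}$ is within $2\sqrt{\epsilon^*}$ of $\rho_R\otimes\rho_E$. The latter is purified by $\varphi=\phi_{RR'}\otimes\psi_{R''Y''E}$, where $\phi$ is maximally entangled and the receiver holds $R'R''Y''$. This is again a matrix product state of bounded bond dimension, and $F(\psi,\varphi)^2\ge1-4\epsilon^*$. Apply $\cU$ with accuracy $\delta/2$ and output $R'$.
\end{proof}

\subsection{Polar codes and the uniform rate region}

We use the polar transform in which adjacent positions are combined first. If $V,V'$ are the transforms of the two halves of a block, then its transform $U$ is given by
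\begin{equation}\label{polar}
U_{2i-1}=V_i\oplus V_i',\qquad U_{2i}=V_i' .
\end{equation}
Each user applies this transform at length $N=2^n$. As in \cite{MELK}, a \emph{decoding order} is any interleaving of the $mN$ bits $U_i[j]$ that preserves the order within each user. Frozen bits are uniformly random and known to the receiver. Let $\epsilon_k$ be the least error probability with which the $k$-th bit in the order can be guessed from the outputs and the earlier bits.

\begin{theorem}\label{sc}
For every MAC with memory, decoding order and information set $\mathcal A$, there is a polynomial-time joint successive cancellation decoder whose $k$-th test, given the correct earlier bits, has error probability at most $\epsilon_k+\delta$. Its block error probability is at most $4\sum_{k\in\mathcal A}\epsilon_k+\delta$.
\end{theorem}
\begin{proof}
Suppose a prefix of length $k_j$ of each user $j$ is known. By \eqref{polar}, it determines prefixes of length $\lfloor k_j/2\rfloor$ for the two halves, and so on down the tree of dyadic intervals.

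Label an interval by the first undetermined transformed bit of each user, if there is one, and by memory basis states $s,s'$ at its two ends. The vector for this label is
$$
\sum_x\ket x\otimes\bra{s'}W_{x_{\rm last}}\cdots W_{x_{\rm first}}\ket s ,
$$
where $x$ ranges over the inputs on the interval that agree with the prefixes and the label, and $\ket x$ belongs to the environment. Let $a,b$ be one user's label bits in the two halves. If that user's prefix has even length, the parent's bit is $a\oplus b$. If it has odd length, $a\oplus b$ must equal its last bit, and the parent's bit is $b$. Summing also over the memory index in the middle gives \eqref{tree} with at most $2^m\chi^2$ labels. So the two hypotheses for the next bit are marginals of tree states of bounded dimension.

Apply Corollary~\ref{helstrom} with accuracy $\delta/(4mN)$, using fresh ancillas for each test. After reading the outcome qubit, undo the circuit. Each test is then a projective measurement. For projectors $\Pi_k$ and a unit vector $\xi$, Gao's union bound \cite{Gao} states that $1-\|\cdots\Pi_2\Pi_1\xi\|^2\le4\sum_k\|(1-\Pi_k)\xi\|^2$. Apply it to the correct outcomes and average over all the bits.
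\end{proof}

Call a time-invariant $W$ \emph{forgetful} if repeated all-zero inputs, with the outputs discarded, drive every memory state to a fixed state $\omega$. In finite dimension this convergence is exponential in the diamond norm. For $L$ uses started in $\omega$ with independent uniform inputs, let $\mathcal I_L(W)$ be the set of nonnegative rate tuples with
$$
\sum_{j\in\cJ}R_j\le\frac1LI\big(X_1^L[\cJ];Y_1^L\,\big|\,X_1^L[\cJ^c]\big),\quad\cJ\subseteq\{1,\dots,m\}.
$$
Its dominant face is where the sum-rate constraint is tight. For a memoryless channel, $\mathcal I_L(W)$ is the uniform rate region for every $L$.

For a decoding order $\pi$ of length $L$, let $R^\pi_j$ be $1/L$ times the sum of the chain rule terms of user $j$. The next lemma is Theorem~5 of \cite{MELK} in our setting. The proof is the exchange argument given there, with a rule for breaking ties.

\begin{lemma}\label{cover}
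For every $Q$ on the dominant face of $\mathcal I_L(W)$, some order $\pi$ has $|Q_j-R_j^\pi|\le(m-1)/L$ for all $j$.
\end{lemma}
\begin{proof}
Fix a tuple $R^\pi$ nearest to $Q$ in Euclidean distance, and let $a=Q-R^\pi$. Among the orders giving this tuple, maximize $\sum_kk\,a_{j(k)}$, where $j(k)$ is the user of the $k$-th bit.

Suppose a bit of user $j$ immediately precedes one of user $j'$, with $a_j>a_{j'}+1/L$. By strong subadditivity, swapping them moves a rate $\alpha\in[0,1/L]$ from $j'$ to $j$. If $\alpha>0$ the distance decreases, and if $\alpha=0$ the maximized sum increases. Both are impossible.

Hence, if the sorted values $a_j$ had a gap exceeding $1/L$, the set $\cJ$ of users above the gap would be decoded last. Then $R^\pi$ meets the constraint for $\cJ$ with equality, so $\sum_{j\in\cJ}a_j\le0$. This contradicts $\sum_ja_j=0$. So all gaps are at most $1/L$, and the claim follows.
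\end{proof}

We also need polarization at a speed independent of the output dimension.

\begin{lemma}\label{speed}
There are absolute constants $\beta,c>0$ such that, for every binary-input classical-quantum channel with symmetric Holevo information $I$ and every $K=2^k$, a fraction at least $I-O(K^{-c})$ of its $K$ bit-channels have optimal error probability at most $2^{-K^\beta}$.
\end{lemma}
\begin{proof}
Let $Z$ be the fidelity of the two outputs $\rho_0,\rho_1$, and $\Delta=\frac12\|\rho_0-\rho_1\|_1$. The optimal error probability is at most $Z/2$, and $Z^2+\Delta^2\le1$. Under the two polar steps, $Z^+=Z^2$ and $Z^-\le2Z$ \cite{WG}. Also $\Delta^+\le2\Delta$ by the triangle inequality, and $\Delta^-=\Delta^2$ because the difference of the two outputs is $\frac12(\rho_0-\rho_1)^{\otimes2}$. Finally $I\le\log(1+\Delta)\le2\Delta$, since both $\rho_x$ are at most $(1+\Delta)$ times a common state.

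Choose the steps at random, and let $\ell=-\log\min(Z,\Delta)\ge1/2$. With probability $1/2$ a step at least doubles $\ell$. Otherwise it lowers $\ell$ by at most $u=\min(1,\ell-1/2)$. So the mean of $2^{-\ell/4}$ is multiplied by at most
$$
\max_{0\le u\le1}\tfrac12\big(2^{-u/4-1/8}+2^{u/4}\big)<0.99 .
$$
After $t=\lceil k/2\rceil$ steps, $\ell\ge t/50$ except with probability $2^{-t/200}$. The mean of $I$ is conserved, so $-\log Z\ge k/100$ with probability at least $I-3\cdot2^{-t/200}$.

Among the next $r=\lfloor k/200\rfloor$ steps at least $r/4$ are plus steps, except with probability $2^{-\Omega(k)}$. At the end we then have $-\log Z\ge2^{r/4}k/200-k$, which exceeds $K^\beta$ for a suitable $\beta$ and large $k$.
\end{proof}

\begin{theorem}\label{region}
There is an absolute constant $c>0$ with the following property. Let $W$ be forgetful, let $r>0$ be fixed, and let $N=L^2$ with $L$ a power of two. For every $Q$ on the dominant face of $\mathcal I_L(W)$, there are polar codes using the channel $N+O(\sqrt N\log N)$ times, with rates at least $Q_j-O(N^{-c})$, block error probability $O(N^{-r})$, and a decoder running in time $N^{O(1)}$.
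\end{theorem}
\begin{proof}
Precede each of the $L$ consecutive blocks of length $L$ by $O(\log N)$ all-zero inputs, whose outputs are discarded. Up to trace distance $N^{-r}$, the channel then resets its memory to $\omega$ before each block. We design the decoder for this ideal channel, on which the blocks are independent.

Take the base order $\pi$ from Lemma~\ref{cover}, and replace each of its bits by $L$ consecutive bits of the same user, as in \cite{MELK}. By \eqref{polar}, these $L$ bits are the polar transform of $L$ independent copies of the base bit, and the earlier bits determine exactly the earlier base bits of every copy. Apply Lemma~\ref{speed} with $K=L$ to each base bit-channel, and use the resulting indices as the information set. This gives the rates. Theorem~\ref{sc} with $\delta=N^{-r}$ gives the decoder and the error bound.
\end{proof}

\subsection{Comparison with prior works}

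The closest algorithmic result is that of Piveteau and Renes \cite{PR}. On memoryless pure-state channels they decode linear trellis codes optimally for both bit and block error, with a small polynomial running time. Theorem~\ref{trellis} is slower and loses a factor of two in block error, the same factor as in the bound of Barnum and Knill \cite{BK}. In return it covers mixed states, several users, quantum memory and quantum codes. The MAC polar codes of \cite{HMW,NR} are for memoryless channels and come without an efficient decoder. The decoders of \cite{MELK,WHY} need classical outputs.

The general algorithm of \cite{GLM} for Petz recovery and pretty good measurements has a cost that depends on dimensions and inverse eigenvalues, which are exponential in $N$ here. Tensor network contraction gives fidelities of contiguous regions \cite{HV}, where the cut between the parties has bounded rank. In Theorem~\ref{main} the cut passes through every site, and its rank can be exponential. We are not aware of an earlier polynomial-time Helstrom measurement even for two products of $N$ distinct mixed qubit states.

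\section{Discussions and conclusion}\label{sec:end}

We have shown that Uhlmann transformations between tree states take polynomial time for fixed bond dimension, and quasi-polynomial time for polynomial bond dimension. The tree and trellis structures that make optimal decisions tractable for classical multiple access channels therefore do so for quantum ones as well.

The result is one of complexity theory. The exponent of the polynomial is large, and we have not tried to reduce it. The running time is polynomial in $1/\delta$, so the guarantees do not extend to exponentially small error probabilities. Theorem~\ref{region} asserts the existence of the order and the information set, and does not address the cost of finding them.

Three questions remain. The first is whether the running time can be made polynomial in $N$ and $M$ jointly. The second is whether the factor of two in block decoding can be removed for mixed states. The third is whether the work can be shared among successive decisions, as it is in the $O(N\log N)$ classical decoder.

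\end{document}
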